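\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\title{Rational moduli spaces of intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\ge 5$ be odd. We prove that the moduli space of complete intersections of $r$ quadrics in $\PP^{n-1}$ is rational for every sufficiently large odd $n$ that is prime to $r$. Without the coprimality assumption, we show that it is birational to the product of a projective space and the space of pairs of matrices of size $\gcd(r,n)$ up to conjugation. The same holds for linear systems of skew-symmetric forms.
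\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:1}

Many classical moduli spaces\footnote{The ground field is $\CC$. For a group $H$ acting on an irreducible variety $X$, we denote by $X/H$ any model of the field $\CC(X)^{H}$. The sign $\approx$ stands for birational equivalence.} are quotients of vector spaces by connected linear groups. Such a quotient is unirational, and it is often easy to show that it becomes rational after multiplication by a projective space. Deciding whether the quotient itself is rational is an old and much harder problem (see \cite{Do87}, \cite{CTS07}, \cite{Bo09}). It is solved for binary forms (see \cite{Ka84}, \cite{BK85}) and for plane curves of almost all degrees (see \cite{SB88}, \cite{BBK09}).

In these examples the group is fixed and the representation grows, so the required number of extra variables stays bounded. The situation is different for complete intersections of a fixed multidegree and growing dimension. The simplest of them are intersections of quadrics, and already here the dimension of the group is comparable to that of the quotient.

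\begin{definition}
\label{definition:moduli}
Put
$$
M^{+}_{r,n}=\mathrm{Gr}(r,\mathrm{Sym}^{2}\CC^{n})/\PGL_{n},\qquad
M^{-}_{r,n}=\mathrm{Gr}(r,\Lambda^{2}\CC^{n})/\PGL_{n}.
$$
\end{definition}

For $n\ge r+4$, the variety $M^{+}_{r,n}$ is birational to the moduli space of smooth complete intersections of $r$ quadrics in $\PP^{n-1}$. The variety $M^{-}_{r,n}$ parametrizes linear sections of $\mathrm{Gr}(2,n)$ of codimension $r$ up to the action of $\PGL_{n}$.

A general pencil of quadrics is determined by its discriminant, which is a binary form, so $M^{+}_{2,n}$ is rational. Nets of quadrics correspond to plane curves with an ineffective theta characteristic. The space $M^{+}_{3,5}$ is birational to the moduli space of curves of genus $5$, which is rational by \cite{Ka91}, and a reduction of the problem for nets in any number of variables is given in Chapter~2 of \cite{Bo09}. We do not treat pencils and nets here. For larger $r$ there are general criteria for the stable rationality of quotients of Grassmannians (see \cite{Bo09} and \S4 in \cite{Ma13}). However, we know of no $r\ge 4$ for which $M^{+}_{r,n}$ has been shown to be rational for infinitely many $n$. Our main result is the following.

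\begin{theorem}
\label{theorem:main}
Let $r\ge 5$ be odd. Then there is a number $n_{0}(r)$ such that $M^{+}_{r,n}$ and $M^{-}_{r,n}$ are rational for every odd $n\ge n_{0}(r)$ for which $\gcd(r,n)$ divides $105$. In particular, this holds when $r$ and $n$ are coprime.
\end{theorem}

\begin{example}
\label{example:five-seven}
The moduli spaces of complete intersections of five quadrics in $\PP^{2m}$ and of seven quadrics in $\PP^{2m}$ are rational for all sufficiently large $m$.
\end{example}

The number $105$ comes from another well known quotient. Let $Z_{h}$ be the space of pairs of $h\times h$ matrices modulo simultaneous conjugation. It is stably rational when $h$ divides $420$ (see \cite{BLB91}, \cite{Sc92} and \S1.2 in \cite{Bo09}). Thus Theorem~\ref{theorem:main} is a consequence of the following description of the birational type.

\begin{theorem}
\label{theorem:second}
Let $r\ge 5$ be odd, and let $\eps=\pm$. Then
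$$
M^{\eps}_{r,n}\approx Z_{\gcd(r,n)}\times\PP^{N}
$$
for every sufficiently large odd $n$, where $N$ is determined by the dimensions.
\end{theorem}

\begin{corollary}
\label{corollary:equivalence}
For a fixed odd $r\ge 5$ and all sufficiently large odd $n$, the following are equivalent: $M^{\eps}_{r,n}$ is rational; $M^{\eps}_{r,n}$ is stably rational; $Z_{\gcd(r,n)}$ is stably rational.
\end{corollary}

The stable version of Theorem~\ref{theorem:second} follows from standard arguments, which we give in Section~\ref{sec:3}. The difficulty is to remove the extra variables. We do this by means of the following periodicity.

\begin{theorem}
\label{theorem:third}
Let $r\ge 5$ be odd, and let $\eps=\pm$. Then there is an even number $q>0$ such that for every sufficiently large odd $n$ the variety $M^{\eps}_{r,n}$ is birational to the product of $M^{\eps}_{r,n-q}$ and a projective space.
\end{theorem}

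To prove Theorem~\ref{theorem:third}, we attach to a linear system of forms a skew-symmetric matrix of odd size, and we fiber the space of linear systems by the kernel of this matrix. This is the $2$-form trick of Shepherd-Barron (see \cite{SB88} and \S2.2 in \cite{Bo09}). For nets of quadrics such a matrix goes back to Toeplitz (see \cite{Gi07}). Its direct generalization to $r=2k+1$ quadrics uses the exterior product on $\Lambda^{k}\CC^{r}$, and it can have odd size only when $r+1$ is a power of $2$.

The new ingredient is a replacement for $\Lambda^{k}\CC^{r}$ that works for every odd $r\ge 5$ and both signs. It is a sum of five large irreducible representations of $\SL_{r}$ that are paired along the sides of a pentagon. We check the required nondegeneracy by hand, using the relation between stability and invariant metrics (see \cite{Ki94}, \cite{Gu04}). The idea of reducing a moduli problem to a smaller one with the help of a fixed auxiliary object is due to King and Schofield (see \cite{KS99}, \cite{Sc01}).

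\begin{remark}
\label{remark:limits}
The number $n_{0}(r)$ given by the proof is very large, and we do not estimate it. We use the oddness of both $r$ and $n$ in an essential way (see Remark~\ref{remark:parity}), and we prove nothing when one of them is even.
\end{remark}

\section{Preliminary results.}
\label{sec:2}

In this section we fix the notation and recall three standard facts.

Let $V$ be a vector space of odd dimension $r\ge 5$, put $G=\SL(V)$, and fix $\eps=\pm 1$. For a vector space $A$, let $\cW(A)$ be the space of bilinear maps $\phi:A\times A\to V$ such that $\phi(b,a)=\eps\phi(a,b)$. We call $\phi$ \emph{nondegenerate} if $\phi(A,a)\ne 0$ for every $a\ne 0$. The group $\GL(V)\times\GL(A)$ acts on $\cW(A)$ by
$$
\big((g,f)\phi\big)(a,b)=g\phi(f^{-1}a,f^{-1}b),
$$
and this action factors through
$$
\Gamma=\big(\GL(V)\times\GL(A)\big)/\{(t^{2},t)\ :\ t\in\CC^{*}\}.
$$
We write $M_{n}$ for $M^{\eps}_{r,n}$. If $\dim A=n$, then
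$$
M_{n}\approx\cW(A)/\Gamma\approx\cW(A)/\big(G\times\GL(A)\big).
$$

An action is \emph{generically free} if a general point has trivial stabilizer. In this case the quotient map is a torsor over a dense open set, and equivariant bundles descend to the quotient. This gives the no-name lemma (see \cite{BK85} and \S3 in \cite{CTS07}).

\begin{lemma}
\label{lemma:no-name}
Let a linear algebraic group $H$ act generically freely on an irreducible variety $S$. Let $X\to S$ be an equivariant vector bundle, or an equivariant torsor under such a bundle. Then over a dense invariant open subset the bundle $X$ is equivariantly isomorphic to $S\times\CC^{d}$, where $H$ acts trivially on $\CC^{d}$. In particular, we have $X/H\approx S/H\times\PP^{d}$.
\end{lemma}

Now let $\hat{H}$ be a linear algebraic group with a central subgroup $\CC^{*}$ such that $H=\hat{H}/\CC^{*}$ acts generically freely on $S$. An $\hat{H}$-equivariant vector bundle has \emph{weight} $w$ if $t\in\CC^{*}$ acts on its fibers by $t^{w}$. At the generic point of $S/H$, bundles of a given weight correspond to modules over a central division algebra. This gives the following (see \cite{KS99}, \cite{Ho07}).

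\begin{lemma}
\label{lemma:weights}
There is a class $\alpha\in\mathrm{Br}(\CC(S)^{H})$ with the following property: a bundle of weight $w$ and rank $d$ exists on some dense invariant open subset of $S$ if and only if the index of $w\alpha$ divides $d$.
\end{lemma}

\begin{lemma}
\label{lemma:maximal-rank}
Let $f$ have maximal rank in a linear space of linear maps between two vector spaces. Then $f'(\ker f)\subset\mathrm{im}(f)$ for every $f'$ in this space.
\end{lemma}

\begin{proof}
Otherwise the rank of $f+tf'$ exceeds that of $f$ for small $t\ne 0$.
\end{proof}

\section{The stable birational type.}
\label{sec:3}

In this section we prove Theorem~\ref{theorem:second} up to stable birational equivalence. Let $A$ be a vector space of dimension $n\ge 3r^{2}$.

\begin{lemma}
\label{lemma:free}
The group $\Gamma$ acts generically freely on $\cW(A)$.
\end{lemma}

\begin{proof}
A nontrivial closed subgroup of $\Gamma$ contains an element $\gamma\ne 1$ that is unipotent or has finite order. Such elements form countably many conjugacy classes, and the set of points with nontrivial stabilizer is constructible. So it is enough to show that the codimension of the fixed space of $\gamma$ exceeds the dimension of its conjugacy class.

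Lift $\gamma$ to a pair $(g,f)$ whose entries are both semisimple or both unipotent. Let $d$ be the dimension of the conjugacy class of $f$ in $\GL(A)$. The class of $\gamma$ has dimension at most $d+r^{2}$. If $f$ is a scalar, then we may assume that $f=1$ and $g\ne 1$, and the fixed space has codimension at least $n(n-1)/2>r^{2}$.

Suppose that $f$ is not a scalar. Then $d\ge 2n-2$. We claim that every eigenspace of $f$ in the space of $\eps$-symmetric forms on $A$ has codimension at least $(d-n)/2$.

Let $f$ be semisimple, and let $n_{\lambda}$ be the multiplicities of its eigenvalues on $A^{*}$. An eigenspace in $A^{*}\otimes A^{*}$ has dimension
$$
\sum_{\lambda}n_{\lambda}n_{\mu/\lambda}\le\sum_{\lambda}n_{\lambda}^{2}=n^{2}-d.
$$
Thus for an eigenbasis $y_{1},\ldots,y_{n}$ of $A^{*}$, at least $d$ of the tensors $y_{i}\otimes y_{j}$ lie outside this eigenspace. At least $(d-n)/2$ of them have $i<j$, which proves the claim in this case.

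Let $f$ be unipotent. Then $f$ is the image of a unipotent element under a homomorphism $\SL_{2}\to\GL(A)$. In any representation of $\SL_{2}$, the fixed space of this element has the same dimension as the sum of the weight spaces of weights $0$ and $1$. For $A^{*}\otimes A^{*}\cong\End(A)$ this dimension is $n^{2}-d$. So the same count, applied to a weight basis, proves the claim.

Using a $g$-invariant complete flag in $V$, we see that the fixed space of $\gamma$ has codimension at least $r(d-n)/2$. Finally, we have
$$
\frac{r(d-n)}{2}-d\ge\frac{(r-4)n}{2}-(r-2)>r^{2}.\qedhere
$$
\end{proof}

\begin{proposition}
\label{proposition:stable}
Suppose that $n$ is odd, and put $h=\gcd(r,n)$. Then $M_{n}$ and $Z_{h}$ are stably birational.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma:weights} to $\GL(V)\times\GL(A)$ acting on $\cW(A)$. The trivial bundles with fibers $A$ and $V$ have weights $1$ and $2$. Hence the index of $\alpha$ divides $n$, and the index of $2\alpha$ divides $r$. Since $n$ is odd, the classes $\alpha$ and $2\alpha$ generate the same group and have the same index. This index divides $h$. So there is a bundle $\mathcal{E}$ of weight $1$ and rank $h$ on an open subset of $\cW(A)$.

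Now apply Lemma~\ref{lemma:weights} to $\GL_{h}$ acting on $R=\End(\CC^{h})^{\oplus 2}$. The trivial bundle with fiber $\CC^{h}$ has weight $1$. So on an open subset of $R$ there are a bundle $\mathcal{F}_{1}$ of weight $1$ and rank $n$, and a bundle $\mathcal{F}_{2}$ of weight $2$ and rank $r$.

The group
$$
\Gamma'=\big(\GL(V)\times\GL(A)\times\GL_{h}\big)/\{(t^{2},t,t)\}
$$
acts on $\cW(A)\times R$ and on the vector bundles
$$
\Hom(\mathcal{E},\CC^{h})\quad\text{and}\quad\Hom(\mathcal{F}_{1},A)\oplus\Hom(\mathcal{F}_{2},V)
$$
over an open subset of this space. Let $P$ and $Q$ be the open subsets of these bundles that consist of isomorphisms.

The variety $P$ is a $\GL_{h}$-torsor over the bundle $\End(\mathcal{E})^{\oplus 2}$ on an open subset of $\cW(A)$. So $\Gamma'$ acts on $P$ generically freely, and $P/\Gamma'$ is stably birational to $M_{n}$ by Lemma~\ref{lemma:no-name}. The variety $Q$ is a $\GL(V)\times\GL(A)$-torsor over the bundle of $\eps$-symmetric maps $\mathcal{F}_{1}\times\mathcal{F}_{1}\to\mathcal{F}_{2}$, which has weight $0$. So $\Gamma'$ acts on $Q$ generically freely, and $Q/\Gamma'$ is stably birational to $Z_{h}$. It remains to apply Lemma~\ref{lemma:no-name} to both projections of the fiber product of $P$ and $Q$ over $\cW(A)\times R$.
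\end{proof}

\section{Test modules.}
\label{sec:4}

In this section we describe the auxiliary object used in the proof of Theorem~\ref{theorem:third}.

Let $U$ be a representation of $G$ of dimension $u>1$. Suppose that we are given a $G$-equivariant linear map $v\mapsto J_{v}$ from $V$ to the space of bilinear forms on $U$ such that
$$
J_{v}(w',w)=-\eps J_{v}(w,w').
$$
We also regard $J$ as the map $V\otimes U\to U^{*}$ that sends $v\otimes w$ to $J_{v}(w,\cdot)$. Its kernel is denoted by $K$. We identify $V\otimes U$ with $\Hom(U^{*},V)$.

Every $\phi\in\cW(A)$ defines a skew-symmetric form $\Omega_{\phi}$ on $A\otimes U$ by
$$
\Omega_{\phi}(a\otimes w,\ b\otimes w')=J_{\phi(a,b)}(w,w').
$$
Consider a vector $x\in A\otimes U$ as a linear map $x:U^{*}\to A$, and define
$$
p_{\phi,x}:A\to V\otimes U,\qquad p_{\phi,x}(b)(z)=\phi(xz,b).
$$
Then
\begin{equation}
\label{equation:kernel}
x\in\ker\Omega_{\phi}\iff p_{\phi,x}(A)\subset K.
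\end{equation}
In the case when $A=U^{*}$ and $x=\mathrm{id}$, we write $p_{\phi}$ for $p_{\phi,x}$. Put
$$
\cW_{0}=\{\phi\in\cW(U^{*})\ :\ p_{\phi}(U^{*})\subset K\}.
$$
This is a $G$-invariant subspace of $V\otimes U\otimes U$. An element $\phi\in\cW_{0}$ is nondegenerate if and only if $p_{\phi}$ is injective.

\begin{definition}
\label{definition:test}
The pair $(U,J)$ is a \emph{test module} if the following conditions hold:
\begin{enumerate}
\item $u$ is odd, and the center of $G$ acts on $U$ by scalars;
\item $\dim J(V\otimes U')>\dim U'$ for every subspace $U'\subset U$ other than $0$ and $U$;
\item a general element of $\cW_{0}$ is nondegenerate.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{proposition:existence}
A test module exists for every odd $r\ge 5$ and both signs $\eps$.
\end{proposition}

We prove Proposition~\ref{proposition:existence} in Section~\ref{sec:6}. Until then we fix a test module. The second condition, applied to a hyperplane, shows that $J$ maps onto $U^{*}$. Hence
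$$
\dim K=(r-1)u.
$$
Since $J$ is a nonzero invariant, the first condition shows that the center of $G$ acts trivially on $V\otimes U\otimes U$, and so on $\cW_{0}$. In particular, the representation $U$ is nontrivial, and $u\ge r$.

\begin{remark}
\label{remark:parity}
It follows that the central character of $V$ is a square, so there are no test modules for even $r$. We need $n$ to be odd in order to force the form $\Omega_{\phi}$ to have a kernel.
\end{remark}

\begin{lemma}
\label{lemma:kernel}
Suppose that $n=\dim A$ is odd and $n\ge u^{2}$. Then for a general $\phi\in\cW(A)$, the kernel of $\Omega_{\phi}$ is a line spanned by an injective map $x:U^{*}\to A$.
\end{lemma}

\begin{proof}
The kernel is not zero, because $nu$ is odd.

Let $x\in A\otimes U$ have rank $\rho$, where $0<\rho<u$. Then $x\in\Pi\otimes U'$ for subspaces $\Pi\subset A$ and $U'\subset U$ of dimension $\rho$. Let $B$ be a complement to $\Pi$ in $A$. As $\phi$ varies, the restriction of $p_{\phi,x}$ to $B$ runs through all linear maps $B\to V\otimes U'$. So \eqref{equation:kernel} imposes at least
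$$
(n-\rho)\dim J(V\otimes U')\ge(n-\rho)(\rho+1)
$$
independent linear conditions on $\phi$. The tensors of rank $\rho$ form a variety of dimension $\rho(n+u-\rho)$, and
$$
(n-\rho)(\rho+1)-\rho(n+u-\rho)=n-\rho(u+1)>0.
$$
Hence for a general $\phi$ every nonzero vector of $\ker\Omega_{\phi}$ has rank $u$.

Let $x=\sum a_{i}\otimes w_{i}$ and $y=\sum b_{i}\otimes w_{i}$ be nonzero vectors of $\ker\Omega_{\phi}$, where $w_{1},\ldots,w_{u}$ is a basis of $U$. The vectors $a_{i}$ form a basis of $\Pi=\mathrm{im}(x)$. Choose a complement $B$ to $\Pi$, and let $\bar{b}_{j}$ be the component of $b_{j}$ in $B$. By Lemma~\ref{lemma:maximal-rank}, we have $\Omega_{\psi}(x,y)=0$ for every $\psi\in\cW(A)$. Take $\psi=v\otimes\beta$, where $v\in V$, and the form $\beta$ vanishes on $\Pi\times\Pi$ and is arbitrary on $\Pi\times B$. We get
$$
\sum_{j}J_{v}(w_{i},w_{j})\,\bar{b}_{j}=0
$$
for all $i$ and $v$. The functionals $J_{v}(w_{i},\cdot)$ span $U^{*}$, so all $\bar{b}_{j}$ vanish.

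Thus $x$ and $y$ are maps from $U^{*}$ to $\Pi$, and $x$ is an isomorphism. For a suitable $t\in\CC$ the vector $y-tx$ has rank less than $u$. Therefore $y=tx$.
\end{proof}

\section{The proof of Theorems~\ref{theorem:main}, \ref{theorem:second} and \ref{theorem:third}.}
\label{sec:5}

In this section we deduce the main results from Proposition~\ref{proposition:existence}. Put
$$
q=\dim K=(r-1)u.
$$
Let $n$ be an odd number such that $n\ge u^{2}$ and $n'=n-q\ge 3r^{2}$. Then $n'$ is odd as well. Fix vector spaces $A$ and $A'$ of dimensions $n$ and $n'$.

Let $I$ be the variety of triples $(\phi,x,\iota)$ with the following properties:
\begin{itemize}
\item $\phi\in\cW(A)$, and $x:U^{*}\to A$ is an injective map that lies in $\ker\Omega_{\phi}$;
\item the map $p_{\phi,x}:A\to K$ is surjective;
\item $\iota$ is an isomorphism of $A'$ onto $\ker p_{\phi,x}$;
\item $\phi_{0}=x^{*}\phi\in\cW_{0}$ and $\phi'=\iota^{*}\phi\in\cW(A')$ are nondegenerate.
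\end{itemize}
The group $\GL(A)$ acts on $I$ in the natural way. This action commutes with the action of the group $H=G\times\CC^{*}\times\GL(A')$ given by
$$
(g,t,f)(\phi,x,\iota)=\big(g\phi,\ t(1\otimes g)x,\ \iota f^{-1}\big).
$$

\begin{lemma}
\label{lemma:incidence}
The variety $I$ is irreducible, and $I/(\GL(A)\times H)\approx M_{n}$.
\end{lemma}

\begin{proof}
Fix an injective map $x$ and a complement $B$ to its image. By \eqref{equation:kernel}, the maps $\phi$ such that $x\in\ker\Omega_{\phi}$ form the vector space
$$
\cW_{0}\oplus\Hom(B,K)\oplus\cW(B),
$$
where the components are $\phi_{0}$, the restriction of $p_{\phi,x}$ to $B$, and the restriction of $\phi$ to $B\times B$.

Take a general element of this space. Then $p_{\phi,x}$ is surjective, since $n-u\ge q$, and $\phi_{0}$ is nondegenerate by Definition~\ref{definition:test}. The map $p_{\phi,x}\circ x=p_{\phi_{0}}$ is injective, so $\ker p_{\phi,x}$ projects injectively to $B$. Varying the third component, we can therefore make the restriction of $\phi$ to $\ker p_{\phi,x}$ arbitrary. Thus this restriction is nondegenerate.

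Hence $I$ is a $\CC^{*}\times\GL(A')$-torsor over a dense open subset of a vector bundle over the variety of lines spanned by injective maps $x$. By Lemma~\ref{lemma:kernel}, this bundle projects birationally onto $\cW(A)$.
\end{proof}

Let $S\subset\cW_{0}\times\cW(A')$ be the open set of pairs $(\phi_{0},\phi')$ of nondegenerate maps. It carries the vector bundles
$$
\bar{K}=K/p_{\phi_{0}}(U^{*}),\qquad C=\Hom(A',V)/A',
$$
where $A'$ is embedded by $a\mapsto\phi'(a,\cdot)$. Their ranks $(r-2)u$ and $(r-1)n'$ are positive. Let $X_{1}\to S$ be the vector bundle $\Hom(\bar{K},C)$.

\begin{lemma}
\label{lemma:tower}
The quotient $I/\GL(A)$ has a model $X_{2}$ with $H$-equivariant morphisms
$$
X_{2}\to X_{1}\to S
$$
such that $H$ acts linearly on the fibers of $X_{1}\to S$, and $X_{2}\to X_{1}$ is an equivariant torsor under the vector bundle $\cW(\bar{K})$.
\end{lemma}

\begin{proof}
For a point $(\phi,x,\iota)\in I$, choose a linear section $s:K\to A$ of $p_{\phi,x}$ such that $s\circ p_{\phi_{0}}=x$. Such sections form an affine space over $\Hom(\bar{K},A')$. The maps $s$ and $\iota$ identify $A$ with $K\oplus A'$. Under this identification $x$ becomes $p_{\phi_{0}}$, and $\phi$ becomes an element of $\cW(K\oplus A')$ such that
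\begin{equation}
\label{equation:normal-form}
\phi\vert_{A'\times A'}=\phi',\qquad\phi\big(p_{\phi_{0}}(z),\ \kappa+a\big)=\kappa(z)
\end{equation}
for all $z\in U^{*}$, $\kappa\in K$ and $a\in A'$. Conversely, every solution of \eqref{equation:normal-form} comes from a quadruple $(\phi,x,\iota,s)$, which is unique up to $\GL(A)$.

The equations \eqref{equation:normal-form} are consistent, because $p_{\phi_{0}}(z')(z)=\phi_{0}(z,z')$ is $\eps$-symmetric. A solution consists of two independent blocks. The block on $K\times A'$ is an arbitrary linear map
$$
\xi:\bar{K}\to\Hom(A',V).
$$
The block $\eta$ on $K\times K$ runs through an affine space over $\cW(\bar{K})$.

Change $s$ by $\tau\in\Hom(\bar{K},A')$. Then $\xi$ is replaced by $\xi+\phi'(\tau(\cdot),\cdot)$, and $\eta$ is translated by an element of $\cW(\bar{K})$ that does not depend on $\eta$. Since $\phi'$ is nondegenerate, this action on the maps $\xi$ is free, and its quotient is $\Hom(\bar{K},C)$. So the quotient $X_{2}$ of the space of solutions is a $\cW(\bar{K})$-torsor over $X_{1}$. Locally on $S$, it is obtained by requiring $\xi$ to take values in a chosen complement to $A'$.

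The construction is natural with respect to $G\times\GL(A')$. An element $t\in\CC^{*}$ replaces $s$ by $t^{-1}s$, so it acts by
\begin{equation}
\label{equation:scaling}
(\phi_{0},\phi',\xi,\eta)\mapsto(t^{2}\phi_{0},\ \phi',\ t^{-1}\xi,\ t^{-2}\eta).
\end{equation}
This proves the assertions about the action of $H$.
\end{proof}

The group $H$ does not act generically freely on $S$, so we cannot apply Lemma~\ref{lemma:no-name} at once. By Lemma~\ref{lemma:free} and \eqref{equation:scaling}, the stabilizer of a general point of $S$ is the central subgroup
$$
H_{0}=\{(c^{2},\pm 1,c)\ :\ c^{2r}=1\}.
$$
It is generated by the element $\sigma=(1,-1,1)$ and the subgroup
$$
H_{1}=\{(c^{2},c^{r},c)\ :\ c^{2r}=1\}
$$
of index $2$. By \eqref{equation:scaling}, the element $\sigma$ acts on the fibers of $X_{1}\to S$ as $-1$.

\begin{lemma}
\label{lemma:trivial}
The group $H_{1}$ acts trivially on $X_{2}$.
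\end{lemma}

\begin{proof}
Let $c^{2r}=1$, and let $\omega$ be the scalar by which $c^{2}\in G$ acts on $U$. Then $\omega^{r}=1$, and $c^{2}\omega^{2}=1$ because the center acts trivially on $V\otimes U\otimes U$. Since $r$ is odd, we have $c\omega=(c\omega)^{r}=c^{r}$. The element $(c^{2},c^{r},c)$ sends $(\phi,x,\iota)$ to
$$
(c^{2}\phi,\ c^{r}\omega x,\ c^{-1}\iota)=(c^{2}\phi,\ c^{-1}x,\ c^{-1}\iota),
$$
and the scalar $c^{-1}\in\GL(A)$ does the same.
\end{proof}

Thus $H/H_{1}$ acts on $X_{2}$ and $X_{1}$, and its action on $X_{1}$ is generically free. By Lemmas~\ref{lemma:no-name}, \ref{lemma:incidence} and \ref{lemma:tower}, we have
$$
M_{n}\approx X_{2}/H\approx X_{1}/H\times\PP^{d_{2}},
$$
where $d_{2}$ is the rank of $\cW(\bar{K})$.

Consider the character $\chi(g,t,f)=t\det(f)^{r}$ of the group $H$, and let $\CC_{\chi}$ be the corresponding line. We have $\chi(\sigma)=-1$. The character $\chi$ is trivial on $H_{1}$, because $n'$ is odd and so $c^{r(n'+1)}=1$. Therefore $H_{0}$ acts trivially on the bundle $X_{1}\otimes\CC_{\chi^{-1}}$. Let $d_{1}$ be its rank. Lemma~\ref{lemma:no-name}, applied to $H/H_{0}$, shows that $X_{1}$ is equivariantly birational to $S\times\CC_{\chi}^{\oplus d_{1}}$, and hence to
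$$
S\times\CC_{\chi}\times\PP^{d_{1}-1}
$$
with the trivial action on the last factor. The quotient of $S\times\CC_{\chi}$ by $H_{0}$ is $S\times\CC_{\chi^{2}}$. Applying Lemma~\ref{lemma:no-name} to this line bundle, we get
$$
X_{1}/H\approx S/H\times\PP^{d_{1}}.
$$

Finally, we have
$$
S/H\approx\big(\PP(\cW_{0})\times\cW(A')\big)/\big(G\times\GL(A')\big).
$$
By Lemma~\ref{lemma:free}, the stabilizer of a general point of $\cW(A')$ in $G\times\GL(A')$ consists of the pairs $(c^{2},c)$ with $c^{2r}=1$. These act trivially on $\cW_{0}$. So Lemma~\ref{lemma:no-name} gives
$$
S/H\approx M_{n'}\times\PP(\cW_{0}).
$$
Combining these equivalences, we obtain Theorem~\ref{theorem:third}.

Now let $n$ run through an odd residue class modulo $rq$. Then $h=\gcd(r,n)$ is constant. Fix a large member $n_{1}$ of this class. By Theorem~\ref{theorem:third}, for every larger member $n$ we have
$$
M_{n}\approx M_{n_{1}}\times\PP^{e(n)},
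$$
where $e(n)=\dim M_{n}-\dim M_{n_{1}}$ tends to infinity. By Proposition~\ref{proposition:stable}, there are $a$ and $b$ such that $M_{n_{1}}\times\PP^{a}\approx Z_{h}\times\PP^{b}$. So $M_{n}\approx Z_{h}\times\PP^{N}$ as soon as $e(n)\ge a$. There are only finitely many residue classes, and Theorem~\ref{theorem:second} follows.

The number $N$ tends to infinity with $n$, while $h$ takes finitely many values. This gives Corollary~\ref{corollary:equivalence}. Since $Z_{h}$ is stably rational when $h$ divides $105$, we also obtain Theorem~\ref{theorem:main}.

\section{The existence of test modules.}
\label{sec:6}

In this section we prove Proposition~\ref{proposition:existence}. Write $r=2k+1$ and $m=k+1$, so that $k\ge 2$. Let $e_{1},\ldots,e_{r}$ be the standard basis of $\mathbb{Z}^{r}$.

For a strictly decreasing sequence $\nu\in\mathbb{Z}^{r}$, let $V[\nu]$ be the irreducible representation of $G$ with highest weight $(\nu_{1}+1,\ldots,\nu_{r}+r)$. We use the following standard formulas (see \cite{FH91}):
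$$
\dim V[\nu]=\prod_{i<j}\frac{\nu_{i}-\nu_{j}}{j-i},\qquad
V\otimes V[\nu]=\bigoplus_{i}V[\nu+e_{i}],\qquad
V[\nu]^{*}=V[\nu^{*}].
$$
Here the sum is taken over those $i$ for which $\nu+e_{i}$ is strictly decreasing, and $\nu^{*}_{i}=1-\nu_{r+1-i}$.

Let $L$ be a power of $2$ that is sufficiently large in terms of $r$. Define $\ell\in\mathbb{Z}^{r}$ by
$$
\ell_{m}=0,\qquad\ell_{i}=2i+(m-i)L,\qquad\ell_{r+1-i}=1-\ell_{i}\qquad(1\le i\le k).
$$
Then $\ell_{i}-\ell_{i+1}\ge L-2$ for all $i$, and $\ell^{*}=\ell+e_{m}$. Put
\begin{gather*}
U_{0}=V[\ell],\qquad U_{1}=V[\ell+e_{m}-e_{r}],\qquad U_{2}=V[\ell+e_{1}-e_{2}],\\
U_{3}=V[\ell+e_{r-1}-e_{r}],\qquad U_{4}=V[\ell-e_{2}+e_{m}],
\end{gather*}
where the subscripts of the $U_{i}$ are read modulo $5$. Put
$$
U=U_{0}\oplus U_{1}\oplus U_{2}\oplus U_{3}\oplus U_{4},\qquad u_{i}=\dim U_{i},\qquad u=\dim U.
$$
The five summands are pairwise non-isomorphic and have the same central character. By the dimension formula, each ratio $u_{i}/u$ tends to $1/5$ as $L\to\infty$.

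\begin{lemma}
\label{lemma:odd}
The number $u$ is odd.
\end{lemma}

\begin{proof}
Modulo $L$, the even entries of $\ell$ are $0,2,\ldots,2k$, and the odd entries are $-1,-3,\ldots,1-2k$. These are progressions with difference $2$ of lengths $k+1$ and $k$, just as the odd and the even numbers among $1,\ldots,r$ are. So the numerator and the denominator in the formula for $u_{0}$ have the same $2$-adic valuation, and $u_{0}$ is odd.

In general, the $2$-adic valuation of $\prod_{i<j}(\nu_{i}-\nu_{j})$ is the sum over $t\ge 1$ of the number of pairs of entries that are congruent modulo $2^{t}$. For a given $t$, this number is minimal exactly when the numbers of entries in any two residue classes differ by at most $1$. The sequence $1,\ldots,r$ has this property for all $t$. Hence $\dim V[\nu]$ is even whenever $\nu$ fails to have it for some $t$.

The sequences that define $U_{2}$, $U_{3}$ and $U_{4}$ have $k-1$, $k+3$ and $k-1$ even entries respectively. So $u_{2}$, $u_{3}$ and $u_{4}$ are even. The sequence $\ell$ has $\lceil k/2\rceil$ entries in each of the classes $2$ and $3$ modulo $4$, and $\ell_{1}$ lies in the class $2$. For $\ell+e_{1}$ the sizes of these two classes differ by $2$. Since $U_{1}^{*}=V[\ell+e_{1}]$, the number $u_{1}$ is even.
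\end{proof}

We have
$$
U_{1}^{*}=V[\ell+e_{1}],\qquad U_{3}^{*}=V[\ell+e_{1}-e_{2}+e_{m}],\qquad U_{0}^{*}=V[\ell+e_{m}].
$$
Thus $U_{1}^{*}$ occurs in $V\otimes U_{0}$ and in $V\otimes U_{2}$, the representation $U_{3}^{*}$ occurs in $V\otimes U_{2}$ and in $V\otimes U_{4}$, and $U_{0}^{*}$ occurs in $V\otimes U_{4}$. In other words, for every $i$ there is a nonzero $G$-invariant trilinear form $T_{i}$ on $V\times U_{i}\times U_{i+1}$.

Fix a Hermitian metric on $V$ and an $\mathrm{SU}(V)$-invariant Hermitian metric on $U$. The numbers
$$
\theta_{i}=\frac{u_{i}+u_{i+1}-u_{i+2}+u_{i+3}-u_{i+4}}{2}
$$
are positive for large $L$, and $\theta_{i-1}+\theta_{i}=u_{i}$. Rescale the forms $T_{i}$ so that $\|T_{i}\|^{2}=\theta_{i}$, where we use the Hilbert--Schmidt norm. Put
$$
J_{v}(w,w')=\sum_{i=0}^{4}\Big(T_{i}(v,w_{i},w'_{i+1})-\eps\,T_{i}(v,w'_{i},w_{i+1})\Big),
$$
where $w_{i}$ and $w'_{i}$ are the components of $w$ and $w'$ in $U_{i}$. Then $J$ is $G$-equivariant, and $J_{v}(w',w)=-\eps J_{v}(w,w')$. The first condition of Definition~\ref{definition:test} holds by Lemma~\ref{lemma:odd}. Let us check the other two.

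Consider the forms $J_{v}$ as maps $U\to U^{*}$, and put
$$
\mathcal{R}=\big\{(f,f')\in\End(U)\times\End(U^{*})\ :\ f'J_{v}=J_{v}f\ \text{for all}\ v\in V\big\}.
$$

\begin{lemma}
\label{lemma:polystable}
The algebra $\mathcal{R}$ is a product of matrix algebras. If $\mathcal{R}=\CC$, then the second condition of Definition~\ref{definition:test} holds.
\end{lemma}

\begin{proof}
Let $J_{1},\ldots,J_{r}$ be the maps that correspond to an orthonormal basis of $V$, and let $\dagger$ denote the Hermitian adjoint. The operator $\sum J_{s}^{\dagger}J_{s}$ commutes with $\mathrm{SU}(V)$, so it is a scalar on every $U_{i}$. Its trace on $U_{i}$ is $\theta_{i-1}+\theta_{i}=u_{i}$. Hence $\sum J_{s}^{\dagger}J_{s}=1$. Since the transpose of $J_{s}$ is $-\eps J_{s}$, we also have $\sum J_{s}J_{s}^{\dagger}=1$.

By a \emph{pair} we mean subspaces $U'\subset U$ and $U''\subset U^{*}$ such that $J(V\otimes U')\subset U''$. Let $P'$ and $P''$ be the orthogonal projections onto them. Then
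$$
\dim U'=\sum_{s}\|J_{s}P'\|^{2}=\sum_{s}\|P''J_{s}P'\|^{2}\le\sum_{s}\|P''J_{s}\|^{2}=\dim U''.
$$
Call the pair \emph{balanced} if equality holds. In this case $P''J_{s}=P''J_{s}P'=J_{s}P'$ for every $s$, so $(P',P'')\in\mathcal{R}$. This proves the second assertion.

It also shows that the orthogonal complement of a balanced pair inside a larger balanced pair is a balanced pair. So $(U,U^{*})$ is a direct sum of minimal nonzero balanced pairs. Consider a homomorphism between two of them, that is, two linear maps that commute with all $J_{v}$. Its kernel and its image are pairs, and both satisfy the inequality above. Adding the two inequalities, we see that both pairs are balanced. So the homomorphism is zero or an isomorphism. The first assertion now follows as in Schur's lemma.
\end{proof}

\begin{lemma}
\label{lemma:stable}
For large $L$ we have $\mathcal{R}=\CC$.
\end{lemma}

\begin{proof}
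The group $G$ acts on $\mathcal{R}$ by automorphisms. An invariant element acts by scalars $c_{i}$ on $U_{i}$ and $c'_{i}$ on $U_{i}^{*}$, and $c_{i}=c'_{i+1}=c_{i+2}$ for all $i$. Since $5$ is odd, all these scalars coincide. Thus $\mathcal{R}^{G}=\CC$.

The group $G$ is connected, so it fixes the central idempotents of $\mathcal{R}$. Hence $\mathcal{R}=\End(F)$ for a vector space $F$. Since $G$ is simply connected, its action on $\mathcal{R}$ comes from a representation on $F$. This representation is irreducible, because $\mathcal{R}^{G}=\CC$. We obtain an isomorphism of representations
$$
U\cong\Hom_{\mathcal{R}}(F,U)\otimes F.
$$

Suppose that $F$ is nontrivial. Since $U$ is not isotypic, the first factor contains a nontrivial irreducible representation $E$. Then $E\otimes F\subset U$. Let $\lambda$ and $\mu$ be the highest weights of $E$ and $F$. The irreducible representation with highest weight $\lambda+\mu$ is one of the $U_{i}$, so its dimension is at least $u/6$. The dimension formula gives
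$$
\prod_{i<j}\left(1+\frac{(\lambda_{i}-\lambda_{j})(\mu_{i}-\mu_{j})}{(j-i)(\lambda_{i}-\lambda_{j}+\mu_{i}-\mu_{j}+j-i)}\right)\le 6.
$$
Every factor is at least $1$. Put $a=\lambda_{1}-\lambda_{r}$ and $b=\mu_{1}-\mu_{r}$. The sum $a+b$ is large, so $a+b+r-1\le 3\max(a,b)$. The factor with $(i,j)=(1,r)$ now shows that $\min(a,b)\le 15(r-1)$.

Hence one of the representations $E$ and $F$ belongs to a finite list that does not depend on $L$. Call it $D$. Let $\gamma$ be the highest weight of the other one. Then all differences $\gamma_{i}-\gamma_{i+1}$ tend to infinity with $L$. By the Brauer--Klimyk rule (see \S25.3 in \cite{FH91}), the highest weights of the irreducible summands of $E\otimes F$ are exactly the weights $\gamma+\delta$, where $\delta$ runs through the weights of $D$ with multiplicities.

Therefore $\dim D\le 5$. Since $D$ is nontrivial and $r\ge 5$, we see that $r=5$, the representation $D$ is $V$ or $V^{*}$, and $E\otimes F=U$. Then the highest weights of any two summands of $U$ differ by a root. But for $U_{2}$ and $U_{3}$ the difference is $e_{1}-e_{2}-e_{4}+e_{5}$, which is not a root. So $F$ is trivial.
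\end{proof}

\begin{lemma}
\label{lemma:nondegenerate}
For large $L$, a general element of $\cW_{0}$ is nondegenerate.
\end{lemma}

\begin{proof}
Suppose the contrary. Take $\phi\in\cW_{0}$ such that $p_{\phi}$ has maximal rank, and take a nonzero $z\in\ker p_{\phi}$. By Lemma~\ref{lemma:maximal-rank}, the image of the linear map
$$
\mathrm{ev}_{z}:\cW_{0}\to V\otimes U,\qquad\psi\mapsto p_{\psi}(z),
$$
lies in the image of $p_{\phi}$. So the rank of $\mathrm{ev}_{z}$ is less than $u$.

Let $Y\subset U^{*}$ be the span of all $z$ such that $\mathrm{ev}_{z}$ has rank less than $u$. This is a nonzero $G$-invariant subspace. Hence $Y=\bigoplus_{i\in\Sigma}U_{i}^{*}$ for a nonempty set $\Sigma$. Put
$$
Y'=\bigoplus_{i\notin\Sigma}U_{i}^{*},\qquad y=\dim Y,
$$
and let $\cW_{\Sigma}\subset\cW(U^{*})$ be the space of maps that vanish on $Y'\times Y'$. Then
$$
\dim\cW_{\Sigma}=r\Big(yu-\frac{y^{2}}{2}+\frac{\eps y}{2}\Big).
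$$
An element $\psi\in\cW_{\Sigma}$ is determined by the vectors $p_{\psi}(z)$, where $z$ runs through a basis of $Y$. We can choose this basis so that every $\mathrm{ev}_{z}$ has rank less than $u$. Hence
$$
\dim(\cW_{\Sigma}\cap\cW_{0})\le yu.
$$

On the other hand, the space $\cW_{\Sigma}\cap\cW_{0}$ is the kernel of the restriction to $\cW_{\Sigma}$ of the map
$$
J\otimes\mathrm{id}:V\otimes U\otimes U\to U^{*}\otimes U.
$$
The rank of this restriction is at most $u^{2}$. If $\Sigma=\{i\}$, then its image lies in
$$
U^{*}\otimes U_{i}+(U_{i-1}^{*}\oplus U_{i+1}^{*})\otimes U,
$$
so the rank is at most $u(u_{i-1}+u_{i}+u_{i+1})$.

Suppose that the same set $\Sigma$ occurs for arbitrarily large $L$, and put $j=|\Sigma|$. Divide the above estimates by $(u/5)^{2}$, pass to the limit, and use $r\ge 5$. We get
$$
20j-\frac{5j^{2}}{2}\le
\begin{cases}
15 & \text{if } j=1,\\
25 & \text{if } 2\le j\le 5.
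\end{cases}
$$
But the left hand side equals $35/2$ for $j=1$, and it is at least $30$ for $2\le j\le 5$. This is a contradiction.
\end{proof}

Thus $(U,J)$ is a test module for large $L$. This completes the proof of Proposition~\ref{proposition:existence}, and with it the proof of Theorems~\ref{theorem:main}, \ref{theorem:second} and \ref{theorem:third}.

\end{document}
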